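\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{TheoremABC}{Theorem}
\renewcommand{\theTheoremABC}{\Alph{TheoremABC}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\YMH}{\mathcal{YMH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}\medskip}

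\begin{document}

\title{Convergence of the Yang--Mills--Higgs flow on gauged holomorphic maps without convexity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Yang--Mills--Higgs flow on holomorphic pairs over a closed Riemann surface with values in a Kähler Hamiltonian $G$-manifold $X$. Trautwein proved that it converges if the moment map is proper and $X$ is real analytic, holomorphically aspherical and equivariantly convex at infinity. We show that the last three assumptions can all be dropped when $X$ has finitely generated homology. Our result also covers every unitary representation, whether or not its moment map is proper. The convergence is smooth away from finitely many bubble points and has the optimal rate $t^{-1/2}$.

The main ingredient is a $C^0$-bound for holomorphic pairs of bounded energy which requires no convexity, completeness or curvature bound on $X$. We also construct a toric threefold of infinite type, with proper moment map, for which the flow does not converge.
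\end{abstract}

\tableofcontents

\section{Introduction}

The symplectic vortex equations \cite{CGS,Mundet} couple a connection over a Riemann surface to a holomorphic section of a Kähler fibration. Their solutions are the zeros of an infinite dimensional moment map, and the gradient flow of its norm square is the Yang--Mills--Higgs flow on holomorphic pairs. In finite dimensions such a flow converges as soon as the moment map is proper \cite{Lerman}. For the vortex equations, Trautwein \cite{T} proved convergence under three further assumptions on the target.

We show that none of the three is needed for targets of finite type (Theorem \ref{ThmA}). The central step is an a priori bound which replaces the maximum principle (Theorem \ref{ThmB}). It is combined with a {\L}ojasiewicz inequality that is insensitive to bubbling (Theorem \ref{ThmC}). Properness alone is not enough, so the finite dimensional theorem does not carry over literally (Theorem \ref{ThmD}).

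\medskip\noindent\textbf{Setup.} Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\g$. Let $P\to\Sigma$ be a principal $G$-bundle over a closed connected Riemann surface with an area form of total area $|\Sigma|$. Let $(X,J,\omega)$ be a smooth Kähler manifold with a Hamiltonian $G$-action and equivariant moment map $\mu:X\to\g$. As in \cite{T}, the action is assumed to extend to a holomorphic action of $G^c$. The infinitesimal action is denoted by $L_x:\g\to T_xX$.

\subsection{The flow}

A \emph{pair} $(A,u)$ consists of a connection on $P$ and an equivariant map $u:P\to X$. It is \emph{holomorphic} if $\bar\partial_Au=0$, and $\mathcal H(P,X)$ is the space of smooth holomorphic pairs. Put $\Phi:=*F_A+\mu(u)$ and
$$\F(A,u):=\frac12\int_\Sigma|\Phi|^2,\qquad \YMH(A,u):=\frac12\int_\Sigma|F_A|^2+|d_Au|^2+|\mu(u)|^2.$$
On $\mathcal H(P,X)$ these functionals have the same negative gradient flow,
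\begin{equation}\label{flow}
\partial_tA=*d_A\Phi,\qquad \partial_tu=-JL_u\Phi .
\end{equation}
Its critical points are the pairs with $d_A\Phi=0$ and $L_u\Phi=0$.

\subsection{The main theorem}

The assumptions in \cite{T} are the following.
\begin{itemize}
\item[\textbf{(A)}] The Kähler metric and the moment map are real analytic.
\item[\textbf{(B)}] Every holomorphic sphere in $X$ is constant.
\item[\textbf{(C)}] $\mu$ is proper, and there is an invariant exhaustion function $f$ which, outside a compact set, is plurisubharmonic and satisfies $df(JL\mu)\ge0$.
\end{itemize}
Under all three, \cite[Theorem A]{T} gives convergence in $W^{1,2}\times W^{2,2}$ at a rate $t^{-\epsilon}$ for some $\epsilon>0$. We use two conditions on the moment map instead.
\begin{itemize}
\item[\textbf{(P)}] For every compact $Q\subset X$, the restriction of $\mu$ to the closure of $G^cQ$ is proper.
\item[\textbf{(F)}] The set of critical values of $|\mu|^2:X\to\R$ is bounded.
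\end{itemize}
Condition \textbf{(P)} holds if $\mu$ is proper, and also for every unitary representation. Condition \textbf{(F)} holds if $H_*(X;\mathbb Z)$ is finitely generated, for instance if $X$ is quasi-projective. See Proposition \ref{PropPF}.

\begin{TheoremABC}[\textbf{Convergence}]\label{ThmA}
For every $X$ and every $(A_0,u_0)\in\mathcal H(P,X)$, equation \eqref{flow} has a unique smooth solution on $[0,\infty)$ starting at $(A_0,u_0)$.

Assume \textbf{(P)} and \textbf{(F)}. Then $u(t)$ stays in a compact subset of $X$. There exist a holomorphic critical point $(A_\infty,u_\infty)$ of class $W^{1,2}\times W^{2,2}$, a finite set $Z\subset\Sigma$ and numbers $m_z>0$ for $z\in Z$ with the following properties.
\begin{enumerate}
\item $\|A(t)-A_\infty\|_{W^{1,2}}+\|\dist(u(t),u_\infty)\|_{L^2}=O(t^{-1/2})$.
\item The limit is smooth on $\Sigma\setminus Z$. On compact subsets of $\Sigma\setminus Z$, the pair $(A(t),u(t))$ converges to it at the rate $O(t^{-1/2})$ in every $C^k$-norm.
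\item The measures $\frac12|d_{A(t)}u(t)|^2\,dvol_\Sigma$ converge weakly to $\frac12|d_{A_\infty}u_\infty|^2\,dvol_\Sigma+\sum_{z\in Z}m_z\delta_z$.
\item If \textbf{(B)} holds, then $Z=\emptyset$.
\end{enumerate}
Without \textbf{(P)} and \textbf{(F)}, the same conclusions hold for every solution which stays in a compact subset of $X$.
\end{TheoremABC}

\begin{proof}
Existence is Theorem \ref{ThmEx}. The flow preserves complex gauge orbits and decreases $\YMH$, so Theorem \ref{ThmB} below confines it to a compact set. Convergence is Theorem \ref{ThmConv}.
\end{proof}

Under \textbf{(C)} every solution stays in a compact set \cite[Lemma 2.5]{T}, so Theorem \ref{ThmA} contains the theorem of \cite{T}. It also shows that the limit obtained there is smooth and that \textbf{(A)} is superfluous. These questions were raised in \cite[Remarks 1.2 and 1.3]{T}.

\begin{Remark}[\textbf{On the rate and on assumption (P)}]\label{RmkRate}
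Let $G=S^1$ act on $X=\C$ with $\mu(x)=\frac12|x|^2$. The product connection and the constant maps $u(t)=(1+t)^{-1/2}$ solve \eqref{flow}. Hence the exponent $\frac12$ is optimal. The same solution with target $\C\setminus\{0\}$ shows that \textbf{(P)} cannot be dropped.
\end{Remark}

Venugopalan \cite{V} proved long time existence, and convergence along a subsequence modulo gauge and bubbling, for compact targets and for representations with proper moment map. Lin \cite{Lin} proved existence for compact targets over a base of any dimension. For the Yang--Mills flow and for Higgs bundles, convergence is due to R\aa de \cite{Rade} and Wilkin \cite{Wilkin}; see Lam \cite{Lam} for recent results on finer asymptotics. Convexity at infinity goes back to \cite{CGS,CGMS}, where it provides the $C^0$-bound for vortices. The next theorem gives such a bound without it.

\begin{TheoremABC}[\textbf{A priori bound}]\label{ThmB}
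Assume \textbf{(F)}. Let $Y\subset X$ be a closed $G^c$-invariant subset on which $\mu$ is proper. For every $E>0$ there is a compact set which contains $u(P)$ for all $(A,u)\in\mathcal H(P,X)$ with $u(P)\subset Y$ and $\YMH(A,u)\le E$.
\end{TheoremABC}

\begin{proof} See Section \ref{SecBound}. \end{proof}

The proof applies the minimum principle of Kiselman \cite{Kiselman} and Loeb \cite{Loeb} to a Lipschitz regularization of the Kempf--Ness function. This construction plays the role of a symplectic cut. Example \ref{ExNef} describes a target with proper moment map to which the theorem applies and which is not convex at infinity.

\begin{TheoremABC}[\textbf{Gradient inequality}]\label{ThmC}
Let $K\subset X$ be compact and $G$-invariant and let $E>0$. There are a finite set $\mathcal C\subset\R$ and a constant $C$ such that
$$\dist(\F(A,u),\mathcal C)^{3/4}\le C\|\nabla\F(A,u)\|_{L^2}$$
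for every smooth pair with $u(P)\subset K$ and $\YMH(A,u)\le E$.
\end{TheoremABC}

\begin{proof} See Section \ref{SecLoj}. \end{proof}

The use of such inequalities for geometric flows is due to Simon \cite{Simon}. For finite dimensional moment maps, the exponent $\frac34$ and the passage to a maximal torus appear in the work of Neeman \cite{Neeman} and Fisher \cite[Theorem 4.7]{Fisher}; see also Woodward \cite{Woodward}. Amdeberhan and H\`a \cite{AH} found this exponent at the product connection on a two-torus.

\begin{TheoremABC}[\textbf{Properness is not sufficient}]\label{ThmD}
There is a Kähler threefold $X$ with an action of $G=(S^1)^3$, satisfying \textbf{(A)} and with proper moment map, for which some solution of \eqref{flow} over $\Sigma=\C P^1$ is contained in no compact subset of $X$ and has no limit as in Theorem \ref{ThmA}.
\end{TheoremABC}

\begin{proof} See Section \ref{SecCounter}. \end{proof}

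\begin{Remark}[\textbf{What is not proved}]
The threefold in Theorem \ref{ThmD} contains holomorphic spheres of arbitrarily small area. We do not know whether a positive lower bound for these areas can replace \textbf{(F)}. Theorem \ref{ThmA} determines the bubble points and their energies, but makes no assertion about the individual spheres.
\end{Remark}

\subsection{Consequences of the main theorem}

The energy of a vortex is a topological quantity. If $\mu$ is proper and \textbf{(F)} holds, Theorem \ref{ThmB} therefore confines all vortices in a given equivariant homology class to one compact subset of $X$. We also obtain the following analogue of \cite[Theorem B]{T}.

\begin{Cor}[\textbf{Uniqueness of the limit}]\label{CorU}
Assume \textbf{(P)} and \textbf{(F)}. If two solutions of \eqref{flow} start in the same complex gauge orbit, then their limits differ by a unitary gauge transformation of class $W^{2,2}$. The value of $\F$ at the limit is the infimum of $\F$ on that orbit.
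\end{Cor}

\begin{proof} See Section \ref{SecU}. \end{proof}

\section{Preliminaries}

\subsection{Conventions}

We write $\|\cdot\|$ for the $L^2$-norm and $H^s:=W^{s,2}$. The letters $C,c$ denote positive constants which may change from line to line. In a trivialization $d_Au=du+L_uA$. The signs are fixed by $\nabla\langle\mu,\xi\rangle=JL\xi$ and $d\mu(x)L_x\xi=[\xi,\mu(x)]$. A section $\xi$ of $\mathrm{ad}(P)$ acts infinitesimally by
$$\cL\xi:=(-d_A\xi,L_u\xi),$$
and $\ii\xi$ acts by $(-*d_A\xi,JL_u\xi)$. Thus $\|\nabla\F\|=\|\cL\Phi\|$, and
\begin{equation}\label{comm}
[*F_A,\Phi]=[\Phi,\mu(u)]=d\mu(u)L_u\Phi .
\end{equation}
By the inequalities of Kato and Ladyzhenskaya, every $\mathrm{ad}(P)$-valued form $b$ satisfies
\begin{equation}\label{Lady}
\|b\|_{L^4}^2\le C\|b\|\,(\|b\|+\|\nabla_Ab\|)
\end{equation}
with $C$ independent of $A$. Using this to absorb the curvature term in the Weitzenböck formula, one obtains for $1$-forms
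\begin{equation}\label{Weitz}
\|\nabla_Ab\|+\|b\|_{L^4}\le C(\|d_Ab\|+\|d_A^*b\|+\|b\|),
\end{equation}
where $C$ depends only on a bound for $\|F_A\|$. We put $d^cf:=-df\circ J$, so that $dd^c=d*d$ on $\Sigma$.

\subsection{The Kempf--Ness function}

For $x\in X$ define $\Psi_x:G^c\to\R$ by
$$\Psi_x(ke^{\ii\xi}):=\int_0^1\langle\mu(e^{\ii s\xi}x),\xi\rangle\,ds,\qquad k\in G,\ \xi\in\g .$$
It is smooth in both variables and has the following standard properties \cite[Section 3]{Mundet}:
\begin{equation}\label{KN}
\begin{gathered}
\Psi_x(hg)=\Psi_x(g)+\Psi_{gx}(h),\qquad \Psi_x(ke^{\ii\xi})\ge-|\mu(x)|\,|\xi|,\\
\tfrac{d}{ds}\Psi_x(g(s))=\langle\mu(g(s)x),\operatorname{Im}(\dot gg^{-1})\rangle .
\end{gathered}
\end{equation}
For a holomorphic pair, the energy identity \cite[Proposition 3.1]{CGS} reads
\begin{equation}\label{Omega}
\Omega(A,u):=u^*\omega-d\langle\mu(u),A\rangle=\Big(\tfrac12|d_Au|^2-\langle\mu(u),*F_A\rangle\Big)dvol_\Sigma .
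\end{equation}
In particular $\YMH=\F+\int_\Sigma\Omega$.

\begin{Lemma}\label{LemmaBC}
Let $(A,u)$ be a holomorphic pair and $g$ a complex gauge transformation, both smooth on an open subset of $\Sigma$. Then
$$\Omega(gA,gu)=\Omega(A,u)+dd^c\Psi_u(g).$$
\end{Lemma}

\begin{proof}
Both sides are unchanged if $g$ is multiplied on the left by a unitary gauge transformation. It therefore suffices to differentiate along $s\mapsto e^{\ii s\xi}(A,u)$. Since $\dot u=JL_u\xi$, $\dot A=-*d_A\xi$ and $Jd_Au=-*d_Au$, we get
\begin{align*}
\dot\Omega&=d\big(\omega(\dot u,d_Au)-\langle\mu(u),\dot A\rangle\big)\\
&=d\big(*\omega(L_u\xi,d_Au)+\langle\mu(u),*d_A\xi\rangle\big)=dd^c\langle\mu(u),\xi\rangle .\qedhere
\end{align*}
\end{proof}

\subsection{Local holomorphic gauges}

Fix a faithful unitary representation of $G$ which is isomorphic to its dual. For $g\in G^c$ let $\ell(g)$ be a fixed multiple of the logarithm of its operator norm. Then $\ell$ is plurisubharmonic, and the multiple can be chosen so that
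\begin{equation}\label{ell}
\ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(g),\qquad |\xi|\le\ell(ke^{\ii\xi})\le C_0|\xi| .
\end{equation}

\begin{Lemma}\label{LemmaGauge}
Let $A$ be a connection form on the unit disc $D$ with sufficiently small $L^4$-norm. There is $\gamma\in W^{1,4}(D,G^c)$ with $\gamma^{-1}A=0$ and $\ell(\gamma)\le1$. It depends continuously on $A$, and it is smooth in $D$ if $A$ is. If $(A,u)$ is holomorphic, then $\gamma^{-1}u:D\to X$ is a holomorphic map.
\end{Lemma}

\begin{proof}
The equation is $(\bar\partial\gamma)\gamma^{-1}=-A^{0,1}$. Its linearization at $\gamma=1$ is $\bar\partial:W^{1,4}\to L^4$, which has a bounded right inverse. Apply the implicit function theorem and elliptic regularity.
\end{proof}

\section{The a priori bound}\label{SecBound}

Let $Y$ be as in Theorem \ref{ThmB}. The sets $Y_N:=\{x\in Y\,|\,|\mu(x)|\le N\}$ are compact. By \textbf{(F)} we can fix $R>1$ such that $|\mu|<R-1$ at all critical points of $|\mu|^2$. Put
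$$K:=Y_{R-1},\qquad U:=\{x\in X\,|\,|\mu(x)|<R\}.$$
The idea is to move distant parts of a holomorphic curve back into $K$ by elements of $G^c$, and to show that this has little effect on a suitably truncated area.

\subsection{An exhaustion function}

For $x\in Y$ define
$$\tau(x):=\sup_{g\in G^c}\big(-\Psi_x(g)-R\,\ell(g)\big).$$

\begin{Lemma}\label{LemmaTau}
\begin{enumerate}
\item $\tau$ is nonnegative, vanishes on $Y\cap U$ and is bounded on compact sets.
\item $|\tau(gx)-\tau(x)-\Psi_x(g)|\le R\,\ell(g)$ for all $x\in Y$ and $g\in G^c$.
\item For every $\epsilon>0$ there is $C_\epsilon$ such that for every $x\in Y$ some $g\in G^c$ satisfies $gx\in K$ and $\ell(g)\le\epsilon\tau(x)+C_\epsilon$.
\item If $w:D\to Y$ is holomorphic and $dd^cV=w^*\omega$, then $V-\tau(w)$ is subharmonic.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{KN} and \eqref{ell}, $\tau$ is nonnegative and vanishes on $Y\cap U$. Moreover
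$$\tau(gx)=\Psi_x(g)+\sup_h\big(-\Psi_x(h)-R\,\ell(hg^{-1})\big),$$
and $|\ell(hg^{-1})-\ell(h)|\le\ell(g)$. This gives 2, once $\tau$ is known to be finite.

The negative gradient flow line of $|\mu|^2$ through $x\in Y$ lies in $G^cx$ and in a compact set. It accumulates at a critical point, so $|\mu(gx)|<R-1$ for some $g$. This is an open condition on $x$. Hence for every $N$ there is $C_N'$ such that
\begin{equation}\label{cocompact}
\text{every $x\in Y_N$ satisfies $gx\in K$ for some $g$ with $\ell(g)\le C_N'$.}
\end{equation}
Together with the formula for $\tau(gx)$, this shows that $\tau$ is bounded on $Y_N$. We have proved 1 and 2.

For 3, let $N>RC_0$. Solve $\dot gg^{-1}=-\ii\mu(gx)/|\mu(gx)|$ with $g(0)=1$, for as long as $|\mu(gx)|>N$. Then $\Psi_x(g(s))\le-Ns$ and $\ell(g(s))\le C_0s$, so $\tau(x)\ge(N-RC_0)s$. Thus $g(s)x\in Y_N$ for some $s\le\tau(x)/(N-RC_0)$. Choose $N$ large and apply \eqref{cocompact}.

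Assertion 4 is a case of the Kiselman--Loeb principle, and we include the argument. We have
$$\varphi:=V-\tau(w)=\inf_g\phi(\cdot,g),\qquad \phi(z,g):=V(z)+\Psi_{w(z)}(g)+R\,\ell(g).$$
So $\varphi$ is upper semicontinuous and locally bounded. The function $\phi$ is invariant under left multiplication by $G$, so the infimum may be taken over the identity component of $G^c$. By Lemma \ref{LemmaBC}, $\phi(z,h(z))$ is subharmonic whenever $h$ is holomorphic.

Let $B\subset D$ be a closed disc and $\epsilon>0$. There is a smooth loop $g:\partial B\to G^c$ such that the mean of $\phi(z,g(z))$ exceeds the mean of $\varphi$ on $\partial B$ by at most $\epsilon$. Indeed, monotone convergence provides a step function with this property, and its jumps can be smoothed on short arcs. Every smooth loop factors as $g=kh$, where $k$ is a loop in $G$ and $h$ extends holomorphically to $B$ \cite[Theorem 8.1.1]{PS}. At the centre $z_0$ of $B$ we have $\varphi(z_0)\le\phi(z_0,h(z_0))$, and the right hand side is at most the mean of $\phi(z,g(z))$. Letting $\epsilon\to0$ gives the sub-mean value inequality.
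\end{proof}

\subsection{Cylinders of small area}

\begin{Lemma}\label{LemmaCyl}
There is $\hbar>0$ with the following property. Let $w:[a-1,b+1]\times S^1\to X$ be holomorphic, and suppose that $w([a,b]\times S^1)$ meets both $K$ and $X\setminus U$. Then
$$\int_{w^{-1}(U)}w^*\omega\ge\hbar .$$
\end{Lemma}

\begin{proof}
Choose $r>0$ such that the closed $8r$-neighbourhood of $K$ is a compact subset of $U$. For small $r$, Lelong's monotonicity inequality holds for all $p$ within distance $6r$ of $K$: a nonconstant holomorphic curve through $p$ which is proper in $B_r(p)$ has area at least $cr^2$.

By connectedness there are $z_0,z_1,z_2\in[a,b]\times S^1$ such that $p_0:=w(z_0)\in K$ and $p_j:=w(z_j)$ has distance $3jr$ from $p_0$. Let $O_j$ be the component of $w^{-1}(B_r(p_j))$ containing $z_j$. If some $O_j$ misses the boundary of the cylinder, then the integral is at least $cr^2$. Otherwise two of these three sets reach the same boundary circle. Every circle in the adjacent collar of width one then meets both of them, so its image has length at least $r$ inside $B_{7r}(p_0)$. By the Cauchy--Schwarz inequality the integral is at least $r^2/2\pi$.
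\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}

Let $(A,u)$ be as in the theorem and fix a point of $\Sigma$. All constants below are independent of the pair and of the point.

Uhlenbeck's theorem \cite{U} provides, on the unit disc, a gauge with $\|A\|_{W^{1,2}}\le C\|F_A\|_{L^2}$ whenever $\|F_A\|_{L^2}$ is small. Take a coordinate disc around the given point, of radius depending only on $E$, and rescale it to $D$. Lemma \ref{LemmaGauge} then gives a smooth $\gamma:D\to G^c$ with $\ell(\gamma)\le1$ and $\gamma^{-1}A=0$. The map $w:=\gamma^{-1}u$ is holomorphic. By part 3 of Lemma \ref{LemmaTau}, it suffices to bound $\tau(u(0))$.

For a function $f$ on $D$, let $\bar f(s)$ be its mean on the circle $|z|=e^{-s}$. If $f$ is subharmonic, then $\bar f$ is convex and nonincreasing. Its right derivative satisfies
$$-2\pi\bar f'(s)=\int_{|z|<e^{-s}}dd^cf .$$

\step{1}{There are subharmonic functions $\varphi_g$ for $g\in G^c$, and a smooth function $W$, such that $dd^c\varphi_g=(gw)^*\omega$ on $(gw)^{-1}(U)$ and
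\begin{equation}\label{phig}
|\varphi_g-W+\tau(u)|\le R(\ell(g)+1).
\end{equation}
Put $\varphi:=\varphi_1$ and $\theta:=\bar W-\bar\varphi$. There is a constant $\Lambda$ such that $\theta(2)\le\Lambda$, and $\bar\varphi$ and $\theta$ are $\Lambda$-Lipschitz on $[2,\infty)$.}

By \eqref{Omega}, the total variation of $\Omega(A,u)$ is at most $E$. Let $W$ be the logarithmic potential of its restriction to $D$, so that $dd^cW=\Omega(A,u)$. Then $\|W\|_{L^1(D)}$, $|\bar W(2)|$ and the Lipschitz constant of $\bar W$ are bounded. Define
$$\varphi_g:=W+\Psi_u(g\gamma^{-1})-\tau(gw).$$
Since $g\gamma^{-1}(A,u)=(0,gw)$, Lemma \ref{LemmaBC} shows that the sum of the first two terms is a potential for $(gw)^*\omega$. The assertions about $\varphi_g$ now follow from parts 1, 2 and 4 of Lemma \ref{LemmaTau}.

By \eqref{phig} we have $\varphi\le W+R$, so the positive part of $\varphi$ is bounded in $L^1$. Since $\mu(u)$ is bounded in $L^2$ and $W$ in $L^1$, there is a point $z_1$ with $|z_1|<\frac14$ at which $|\mu(u)|$ and $|W|$ are bounded. There $\tau(u)$ is bounded too, so $\varphi(z_1)\ge-C$. The sub-mean value inequality on the disc of radius $\frac34$ around $z_1$ bounds $\varphi$ in $L^1(\{|z|<\frac12\})$. As $\bar\varphi$ is monotone, this bounds $\bar\varphi(1)$ and $\bar\varphi(2)$. Convexity then bounds $\bar\varphi'$ on $[2,\infty)$.

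\step{2}{There is $T_0$, and for every $T\ge T_0$ there is $T'>T$, with the following property. Suppose that $\theta|_{[2,\infty)}$ takes the values $T$ and $T'$ for the first time at $a$ and $b$. Put $L:=T/4\Lambda$. Then $a-L\ge2$ and
\begin{equation}\label{shell}
\bar\varphi'(b+L)-\bar\varphi'(a-L)\ge\frac{\hbar}{4\pi}.
\end{equation}}

For large $T$ we have $a-2\ge(T-\Lambda)/\Lambda\ge L$. Let $\epsilon>0$ be a constant to be chosen below. By \eqref{phig}, $\theta$ differs from the circular mean of $\tau(u)$ by at most $R$. So there is a point $z$ with $|z|=e^{-a}$ and $\tau(u(z))\le T+R$. If $T_0$ is large in terms of $\epsilon$, part 3 of Lemma \ref{LemmaTau} provides $g\in G^c$ with
$$gw(z)\in K,\qquad \ell(g)\le2\epsilon T .$$
The set $K_T:=\{hx\,|\,x\in Y_R,\ \ell(h)\le2\epsilon T+1\}$ is compact. Define
$$T':=T+\sup_{K_T}\tau+R+1 .$$
Since $\theta(b)=T'$, some point $z'$ with $|z'|=e^{-b}$ satisfies $u(z')\notin K_T$. Hence $gw(z')\notin U$. Lemma \ref{LemmaCyl}, applied to $gw$, gives
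$$\bar\varphi_g'(b+1)-\bar\varphi_g'(a-1)\ge\frac{\hbar}{2\pi}.$$
By \eqref{phig}, the convex functions $\bar\varphi_g$ and $\bar\varphi$ differ by at most $M:=R(2\epsilon T+2)$. Comparing difference quotients on $[b+1,b+L]$ and on $[a-L,a-1]$ yields
$$\bar\varphi_g'(b+1)\le\bar\varphi'(b+L)+\frac{2M}{L-1},\qquad \bar\varphi_g'(a-1)\ge\bar\varphi'(a-L)-\frac{2M}{L-1}.$$
As $T\to\infty$, the quantity $4M/(L-1)$ tends to $32\epsilon R\Lambda$. Choose first $\epsilon$ and then $T_0$ so that it is at most $\hbar/4\pi$ for $T\ge T_0$. This proves \eqref{shell}.

\step{3}{$\tau(u(0))$ is bounded.}

Define $T_{k+1}:=2T_k'$, and suppose that $\tau(u(0))>T_n+R$. By \eqref{phig},
$$\lim_{s\to\infty}\theta(s)=W(0)-\varphi(0)>T_n .$$
So Step 2 applies to $T_0,\dots,T_{n-1}$ and gives intervals $[a_k-L_k,b_k+L_k]$ in $[2,\infty)$. They do not overlap, because
$$a_{k+1}-b_k\ge\frac{T_{k+1}-T_k'}{\Lambda}=2L_{k+1}\ge L_k+L_{k+1}.$$
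The function $\bar\varphi'$ is nondecreasing with values in $[-\Lambda,0]$. Adding the inequalities \eqref{shell} gives $n\le4\pi\Lambda/\hbar$. Hence $\tau(u(0))\le T_n+R$ for every $n>4\pi\Lambda/\hbar$. \qed

\section{The {\L}ojasiewicz gradient inequality}\label{SecLoj}

In this section $K$ and $E$ are as in Theorem \ref{ThmC}. All pairs satisfy $u(P)\subset K$ and $\YMH\le E$, and constants are independent of the pair.

We may assume that $G$ is connected. Otherwise restrict to a connected component of $P$, which is a principal bundle for the identity component over a finite cover of $\Sigma$. This multiplies $\F$, $\YMH$ and $\|\nabla\F\|^2$ by the degree of the cover.

Fix the Lie algebra $\ft$ of a maximal torus and a closed Weyl chamber $\ft_+$. Let $\eta^+\in\ft_+$ be the element conjugate to $\eta\in\g$. The map $\eta\mapsto\eta^+$ is $1$-Lipschitz.

\subsection{Torus actions}

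\begin{Lemma}\label{LemmaTorus}
\begin{enumerate}
\item There is a finite set $\mathcal W\subset\ft^*$ containing the roots, with the following property. If $\chi,\eta\in\ft$ and $|w(\chi)|\le\kappa|w(\eta)|$ for all $w\in\mathcal W$, then $|L_x\chi|\le C\kappa|L_x\eta|$ for all $x\in K$.
\item For every $\chi\in\ft$ there is a finite set $S_\chi\subset\R$ such that $\dist(\langle\mu(x),\chi\rangle,S_\chi)\le C|L_x\chi|^2$ for all $x\in K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By compactness it suffices to work near a point $x_0\in K$. Let $\ft_0\subset\ft$ be its isotropy algebra and $N:=(L_{x_0}\ft)^\perp$. The algebra $\ft_0$ acts on $N$ by commuting skew-symmetric maps. So $N$ is the sum of a fixed subspace and planes $N_j$ with weights $w_j$. In the chart
$$\ft_0^\perp\times N\ni(\vartheta,n)\mapsto e^\vartheta\exp_{x_0}(n),$$
the vector field of $\eta=\eta^\perp+\eta_0$ is $(\eta^\perp,\eta_0n)$. Thus $|L_x\eta|^2$ is comparable to $|\eta^\perp|^2+\sum_jw_j(\eta_0)^2|n_j|^2$. Part 1 follows if $\mathcal W$ contains the coordinates of $\eta^\perp$ and the functionals $\eta\mapsto w_j(\eta_0)$.

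Part 2 is trivial near $x_0$ if $L_{x_0}\chi\ne0$. Otherwise $L\chi$ is linear in normal coordinates at $x_0$, so $|L_x\chi|$ is comparable to the distance from its zero set. On this set $\langle\mu,\chi\rangle$ is constant and has vanishing differential. Apply Taylor's formula.
\end{proof}

\subsection{Approximate quantization}

\begin{Proposition}\label{PropQ}
For every $\chi\in\ft$ there are a finite set $S_\chi'\subset\R$ and a constant $C$ such that
$$\dist\big(\langle\Phi,\sigma\rangle_{L^2},S'_\chi\big)\le C\|\cL\sigma\|^2$$
for every smooth section $\sigma$ of $\mathrm{ad}(P)$ with values in the adjoint orbit of $\chi$.
\end{Proposition}

\begin{proof}
The pairing $\langle\Phi,\sigma\rangle_{L^2}$ is bounded, so we may assume $\epsilon:=\|\cL\sigma\|\le1$. We treat the two terms of $\Phi$ separately.

The set $\sigma^{-1}(\chi)\subset P$ is a reduction to the centralizer $M$ of $\chi$, which is connected. On it $A=B+a$, where $B$ is an $M$-connection and $a$ has values in $\mathfrak m^\perp$. Since $d_A\sigma=[a,\chi]$, we have $\|a\|\le C\epsilon$. Let $\pi$ be the orthogonal projection onto the centre of $\mathfrak m$. Then
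$$\int_\Sigma\pi F_A=\int_\Sigma\pi F_B+O(\epsilon^2).$$
The integral on the right is the characteristic class of a bundle with structure group the torus $M/[M,M]$, so it lies in a fixed lattice. It is bounded, and hence takes only finitely many values. Pairing with $\chi$ shows that $\int\langle F_A,\sigma\rangle$ is within $C\epsilon^2$ of a fixed finite set.

Now consider $h:=\langle\mu(u),\sigma\rangle:\Sigma\to\R$. We have
$$dh=\omega(L_u\sigma,d_Au)+\langle\mu(u),d_A\sigma\rangle,$$
so $\|dh\|_{L^1}\le C\epsilon$ by the energy bound. In dimension two, the Sobolev--Poincaré inequality gives $\|h-h_0\|_{L^2}\le C\epsilon$, where $h_0$ is the mean of $h$. By Lemma \ref{LemmaTorus}, $\int\dist(h,S_\chi)\le C\epsilon^2$. Hence there is $r\in S_\chi$ with $|h_0-r|\le C\epsilon$, and then $\|h-r\|\le C\epsilon$. Since $S_\chi$ is finite,
$$|s-r|\le\dist(s,S_\chi)+C|s-r|^2\qquad\text{for all }s\in\R .$$
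Substituting $s=h$ and integrating gives $\int|h-r|\le C\epsilon^2$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}

Let $\delta>0$ be an upper bound for $\|\cL\Phi\|$. We must show that $\dist(\F,\mathcal C)\le C\delta^{4/3}$. Since $\F$ is bounded, we may assume that $\delta$ is small.

\step{1}{Define $\xi$ by $\xi+d_A^*d_A\xi=\Phi$, and let $\lambda\in\ft_+$ be the mean of $\xi^+:\Sigma\to\ft_+$. Then
$$\|\cL\xi\|\le C\delta,\qquad \sup_\Sigma|\xi^+-\lambda|\le C\delta,\qquad \big|2\F-|\Sigma|\,|\lambda|^2\big|\le C\delta^2 .$$}

Expanding $\Phi$ in eigensections of $d_A^*d_A$ gives
$$\|\Phi-\xi\|,\ \|d_A(\Phi-\xi)\|,\ \|d_A\xi\|\le\delta,\qquad 0\le\|\Phi\|^2-\|\xi\|^2\le2\delta^2 .$$
This implies the first estimate. By \eqref{Lady} we have $\|\Phi-\xi\|_{L^4}\le C\delta$ and $\|F_A\|_{L^4}\le\|\Phi\|_{L^4}+C\le C$. The form $b:=d_A\xi$ satisfies $d_A^*b=\Phi-\xi$. By \eqref{comm} it also satisfies
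$$*d_Ab=[*F_A,\xi]=d\mu(u)L_u\Phi-[*F_A,\Phi-\xi].$$
Thus \eqref{Weitz} gives $\|d_A\xi\|_{L^4}\le C\delta$. Since $|d\xi^+|\le|d_A\xi|$ almost everywhere, Morrey's inequality gives the second estimate. The third follows from $\|\xi\|^2=|\Sigma|\,|\lambda|^2+\|\xi^+-\lambda\|^2$.

\step{2}{For $\rho>0$ let $\mathfrak s_\rho\subset\ft$ be the common kernel of all $w\in\mathcal W$ with $|w(\lambda)|<\rho$, and let $\pi_\rho$ be the orthogonal projection onto it. There are a finite set $\mathcal B\subset\ft$ and a constant $C_1$ such that
\begin{equation}\label{wall}
|\lambda-\pi_\rho\lambda|\le C\rho,\qquad \dist(\pi_\rho\lambda,\mathcal B)\le C\delta^2/\rho^2
\end{equation}
whenever $C_1\delta\le\rho\le1$.}

The first inequality holds because $\mathcal W$ has finitely many subsets. For the same reason only finitely many subspaces $\mathfrak s_\rho$ occur, and we fix an orthonormal basis in each of them. Let $\chi$ be a basis vector of $\mathfrak s_\rho$. For $w\in\mathcal W$, either $w(\chi)=0$ or $|w(\lambda)|\ge\rho$. If $C_1$ is large, Step 1 therefore gives
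\begin{equation}\label{dom}
|w(\chi)|\le C\rho^{-1}|w(\xi^+)|\qquad\text{on $\Sigma$, for all }w\in\mathcal W .
\end{equation}
In particular, the centralizer of $\xi^+$, which is connected, fixes $\chi$. So we can define a section $\sigma$ by
$$\sigma:=\Ad_k\chi\qquad\text{where}\quad\xi=\Ad_k\xi^+ .$$

The section $\sigma$ is a smooth function of $\xi$. Indeed, let $\eta\in\ft_+$ be a value of $\xi^+$ and let $G_\eta$ be its centralizer. The elements of $\g$ near $\eta$ are parametrized by $\Ad_{e^\vartheta}(\eta+\zeta)$ with small $\vartheta\in\g_\eta^\perp$ and $\zeta\in\g_\eta$. Since $\eta+\zeta$ is conjugate into $\ft_+$ under $G_\eta$, the corresponding value of $\sigma$ is $\Ad_{e^\vartheta}\chi$. The derivative of this function at $\eta$ sends $[\vartheta,\eta]+\zeta$ to $[\vartheta,\chi]$.

Applying \eqref{dom} to the roots, we get $|d_A\sigma|\le C\rho^{-1}|d_A\xi|$. Lemma \ref{LemmaTorus} at the point $k^{-1}u$ gives $|L_u\sigma|\le C\rho^{-1}|L_u\xi|$. Hence $\|\cL\sigma\|\le C\delta/\rho$. Since $\langle\xi,\sigma\rangle=\langle\xi^+,\chi\rangle$ pointwise,
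$$\langle\Phi,\sigma\rangle_{L^2}=|\Sigma|\langle\lambda,\chi\rangle+\langle d_A\xi,d_A\sigma\rangle_{L^2}=|\Sigma|\langle\lambda,\chi\rangle+O(\delta^2/\rho).$$
By Proposition \ref{PropQ}, each coordinate $\langle\lambda,\chi\rangle$ of $\pi_\rho\lambda$ is within $C\delta^2/\rho^2$ of a fixed finite set. This proves \eqref{wall}.

\step{3}{The theorem holds with $\mathcal C:=\{\frac12|\Sigma|\,|\beta|^2\,|\,\beta\in\mathcal B\}$.}

Taking $\rho=\delta^{2/3}$ in \eqref{wall} gives $\beta\in\mathcal B$ with $|\lambda-\beta|\le C\delta^{2/3}$. Next fix $\rho\in(0,1]$ such that $2\rho$ is smaller than all nonzero numbers $|w(\beta')|$ with $w\in\mathcal W$ and $\beta'\in\mathcal B$. For small $\delta$ we have $|w(\lambda)|<\rho$ exactly when $w(\beta)=0$. Thus $\beta\in\mathfrak s_\rho$ and $|\pi_\rho\lambda-\beta|\le C\delta^{2/3}$. So $\beta$ is the point of $\mathcal B$ nearest to $\pi_\rho\lambda$, and \eqref{wall} gives $|\pi_\rho\lambda-\beta|\le C\delta^2$. Consequently
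$$|\lambda|^2-|\beta|^2=2\langle\beta,\pi_\rho\lambda-\beta\rangle+|\lambda-\beta|^2=O(\delta^{4/3}),$$
and Step 1 completes the proof. \qed

\section{Convergence of the Yang--Mills--Higgs flow}

\subsection{The gradient flow equations}

Smooth solutions of \eqref{flow} have the form $g(t)^{-1}(A_0,u_0)$, where $g^{-1}\dot g=\ii\Phi$ and $g(0)=1$. As in \cite{Donaldson,Lin}, this equation descends to a strictly parabolic equation for the section $g(t)G$ of the bundle with fibre $G^c/G$. The target enters only through the smooth zeroth order term $\mu(g^{-1}u_0)$. Hence there is a unique smooth solution on a maximal interval $[0,T_*)$.

Write
$$b:=\partial_tA,\qquad v:=\partial_tu,\qquad \Theta:=\partial_t\Phi,\qquad \delta:=\|\cL\Phi\|=\|(b,v)\| .$$
Differentiating $\Phi$ and using \eqref{comm}, we find
\begin{equation}\label{lin}
\Theta=*d_Ab+d\mu(u)v=-\cL^*\cL\Phi,\qquad d_A^*b=d\mu(u)Jv .
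\end{equation}
Thus $|\Phi|^2$ is a subsolution of the heat equation, and $\Phi$ is uniformly bounded. Moreover $\frac{d}{dt}\F=-\delta^2$. By Lemma \ref{LemmaBC}, $\int\Omega$ is constant, so $\YMH$ is nonincreasing.

\subsection{Interior regularity}

We say that a function $y\ge0$ on $[t_0,T_*)$ \emph{decays} if
$$\int_T^{T_*}y^2\,dt\le C(1+T)^{-2}\qquad\text{for all }T\in[t_0,T_*).$$
For finite $T_*$ this just means $y\in L^2$. The Cauchy--Schwarz inequality on dyadic intervals shows that a decaying function satisfies
\begin{equation}\label{dyadic}
\int_T^{T_*}y\,dt\le C(1+T)^{-1/2}.
\end{equation}

\begin{Proposition}\label{PropReg}
Suppose that $u(t)$ stays in a compact set and that $\delta$ decays.
\begin{enumerate}
\item As $t\to T_*$, $A(t)$ converges in $H^1$ and $u(t)$ converges in $L^2$.
\item If $u(t)$ is bounded in $W^{1,4}$ near $z\in\Sigma$, then $(A(t),u(t))$ converges near $z$ in every $C^k$-norm.
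\end{enumerate}
In both cases the distance to the limit is $O((1+t)^{-1/2})$.
\end{Proposition}

\begin{proof}
The assertion about $u$ in part 1 follows from \eqref{dyadic}. By \eqref{lin},
$$\frac12\frac{d}{dt}\delta^2=-\|\Theta\|^2+\langle d_A\Phi,[b,\Phi]\rangle_{L^2}+\langle L_u\Phi,(\nabla_vL)\Phi\rangle_{L^2}\le-\|\Theta\|^2+C\delta^2 .$$
Integrating against a cutoff function in time shows that $\|\Theta\|$ decays. By \eqref{lin} and \eqref{Weitz}, so does $\|\nabla_Ab\|+\|b\|_{L^4}$. In particular $A(t)$ is bounded in $L^4$, and hence $\|b\|_{H^1}$ decays. This proves part 1.

In part 2, $u(t)$ converges uniformly near $z$. After trivializing $P$, we may therefore assume that $u(t)$ maps a disc $D$ around $z$ into a compact subset of one holomorphic chart of $X$, for all $t\ge t_0$. We differentiate the equation $\bar\partial_Au=0$ in time, and we use \eqref{lin} to obtain
$$\partial_tb+\Delta_Ab=*d_A(d\mu(u)v)+d_A(d\mu(u)Jv)+*[b,\Phi].$$
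The resulting system has the form
\begin{equation}\label{schem}
\begin{aligned}
\bar\partial v&=c(u)Av+c(u)b,\\
(\partial_t+\Delta)b&=A\,\partial b+(\partial A)b+AAb+Ab+c(u)b+\partial(c(u)v)+c(u)Av .
\end{aligned}
\end{equation}
Here $\Delta$ is the Hodge Laplacian of the product connection, $\partial$ denotes first derivatives, $c(u)$ denotes smooth functions of $u$, and products are multilinear with smooth coefficients.

We show by induction on $s\in\{1,\frac32,2,\dots\}$ that $\|(b,v)\|_{H^s(D')}$ decays for every $D'\Subset D$. By \eqref{dyadic} this proves part 2. For $s=1$ the assertion about $b$ is known. The first equation in \eqref{schem} gives $\|\bar\partial v\|_{L^{4/3}}\le C\delta$. So $\|v\|_{L^4}\le C\delta$ in the interior, and applying the equation again gives $\|v\|_{H^1(D')}\le C\delta$.

Suppose that the assertion holds for $s$. By \eqref{dyadic}, $(A,u)$ is bounded in $H^s_{loc}$. The functions $c(u)$ are bounded in $W^{1,4}_{loc}$ and in $H^s_{loc}$, so they are uniformly bounded multipliers of $H^r_{loc}$ for $0\le r\le s$. In dimension two and for $s\ge1$,
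$$H^s\cdot H^s\subset H^{s-1/2},\qquad H^s\cdot H^{s-1}\subset H^{s-3/2},\qquad H^s\cdot H^s\cdot H^s\subset H^{s-1}.$$
Hence the right hand sides of \eqref{schem} are locally bounded by $C\|(b,v)\|_{H^s}$, the first in $H^{s-1/2}$ and the second in $H^{s-3/2}$. The interior estimate for $\bar\partial$ gains one derivative. The interior $L^2$-in-time estimate for the heat operator gains two; for $T_*=\infty$ it bounds the integral over $[T,\infty)$ by integrals over $[T-1,\infty)$. This proves the assertion for $s+\frac12$.
\end{proof}

\begin{Theorem}\label{ThmEx}
For every $X$ and every initial pair, $T_*=\infty$.
\end{Theorem}

\begin{proof}
Suppose that $T_*<\infty$. Since $\Phi$ is bounded, $g(t)$ is bounded in $C^0$, and so $u(t)=g(t)^{-1}u_0$ stays in a compact set. Also $\int\delta^2\le\F(A_0,u_0)$, so Proposition \ref{PropReg} applies. Thus $A(t)$ is bounded in $L^4$. The equation $A(t)=g(t)^{-1}A_0$ then bounds $\bar\partial_{A_0}g(t)$ in $L^4$. So $g(t)$ and $u(t)$ are bounded in $W^{1,4}$. By Proposition \ref{PropReg} the solution converges smoothly as $t\to T_*$. It can therefore be continued, which is a contradiction.
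\end{proof}

\subsection{The convergence theorem}

\begin{Theorem}\label{ThmConv}
Every solution of \eqref{flow} on $[0,\infty)$ for which $u(t)$ stays in a compact set satisfies the conclusions of Theorem \ref{ThmA}.
\end{Theorem}

\begin{proof}
The proof has four steps.

\step{1}{$\delta$ decays, and assertion 1 holds.}

We have $\delta(t_j)\to0$ along a sequence $t_j\to\infty$. By Theorem \ref{ThmC}, the limit $\F_\infty$ of $\F$ belongs to the finite set $\mathcal C$. For large $t$, the function $f:=\F-\F_\infty$ therefore satisfies
$$f'=-\delta^2\le-cf^{3/2}.$$
Hence $\int_T^\infty\delta^2=f(T)\le CT^{-2}$. Part 1 of Proposition \ref{PropReg} gives the limit $(A_\infty,u_\infty)$ and the rate.

\step{2}{The measures $\frac12|d_Au|^2\,dvol_\Sigma$ converge weakly to a measure $\nu$.}

This is a local energy argument, as used by Topping \cite{Topping} for the harmonic map flow. By Lemma \ref{LemmaBC}, $\partial_t\Omega=-dd^c\langle\mu(u),\Phi\rangle$. Moreover
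$$\|d\langle\mu(u),\Phi\rangle\|_{L^1}\le\|L_u\Phi\|\,\|d_Au\|+C\|d_A\Phi\|\le C\delta .$$
So $\int\psi\,\Omega$ converges for every $\psi\in C^1(\Sigma)$. The term $\langle\mu(u),*F_A\rangle$ in \eqref{Omega} converges in $L^1$ by Step 1. The masses are bounded, so the claim follows.

\step{3}{The set $Z$ of atoms of $\nu$ is finite, and assertions 2, 3 and 4 hold.}

We use three standard facts about holomorphic maps from discs into a fixed compact subset of $X$ \cite[Chapter 4]{MS}. Small energy gives interior gradient bounds. A sequence with bounded energy and locally unbounded gradient produces a nonconstant holomorphic sphere. An isolated singularity of finite energy is removable.

Let $z\in\Sigma$. Since $A(t)$ converges in $L^4$, Lemma \ref{LemmaGauge} applies on a small disc around $z$ after rescaling. It gives maps $\gamma(t)$ which converge in $W^{1,4}$. The holomorphic maps $w(t):=\gamma(t)^{-1}u(t)$ take values in a compact set independent of $z$. They satisfy
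$$|dw|\le C(|d_Au|+|A|+|d\gamma|),\qquad |du|\le C(|dw|+|d\gamma|).$$
The integral of $|A|^2+|d\gamma|^2$ over $B_r(z)$ is $O(r)$, uniformly in $t$. Hence there is $\epsilon_0>0$, independent of $z$, such that $\nu(\{z\})<\epsilon_0$ implies a uniform bound for $dw(t)$ near $z$. In that case $u(t)$ is bounded in $W^{1,4}$ near $z$. By Proposition \ref{PropReg} the flow converges smoothly there, and so $z\notin Z$.

Thus every atom has mass at least $\epsilon_0$, and $Z$ is finite. Assertions 2 and 3 follow with $m_z:=\nu(\{z\})$. If $z\in Z$, then $dw(t)$ is unbounded in every neighbourhood of $z$, so $X$ contains a nonconstant holomorphic sphere. This proves 4.

\step{4}{The limit is a holomorphic critical point of class $H^1\times H^2$.}

Near $z\in Z$, the map $\gamma(\infty)^{-1}u_\infty$ is holomorphic on a punctured disc and has finite energy. It extends over $z$, so $u_\infty\in W^{1,4}$. In a chart, the equation $\bar\partial_{A_\infty}u_\infty=0$ gives $\bar\partial u_\infty\in H^1$, and hence $u_\infty\in H^2$. Finally $\Phi(t)$ converges in $L^2$ to $\Phi_\infty:=*F_{A_\infty}+\mu(u_\infty)$. Passing to the limit along $t_j$ gives $d_{A_\infty}\Phi_\infty=0$ and $L_{u_\infty}\Phi_\infty=0$.
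\end{proof}

\subsection{Uniqueness of the limit}\label{SecU}

\begin{proof}[Proof of Corollary \ref{CorU}]
We use the distance computation of \cite[proof of Theorem 4.1]{T}, which follows Chen and Sun. Write the two solutions as $x_j(t)=g_j(t)^{-1}x$ for $j=0,1$, where $g_j^{-1}\dot g_j=\ii\Phi(x_j)$. Decompose $g_1=g_0e^{\ii\eta}k$ with $k$ unitary, and put $y_s:=e^{-\ii s\eta}x_0$. Then $y_0=x_0$ and $y_1=kx_1$. The first variation of the distance in $G^c/G$ gives
$$\frac12\frac{d}{dt}\|\eta\|^2=\langle\Phi(y_1)-\Phi(y_0),\eta\rangle_{L^2}=-\int_0^1\|\partial_sy_s\|^2\,ds .$$
The right hand side tends to zero along a sequence $t_n\to\infty$. So the $L^2$-distance between $x_0(t_n)$ and $k(t_n)x_1(t_n)$ tends to zero.

In a matrix representation we have $dk=kA-A'k$, where $A$ and $A'$ are the connections of $x_1$ and $kx_1$. Hence $k(t_n)$ is bounded in $H^1$. A subsequence converges weakly in $H^1$ and almost everywhere, and its limit maps $x_1(\infty)$ to $x_0(\infty)$. The same equation shows that this limit lies in $W^{1,4}$, and then in $H^2$. The last assertion follows because $\F$ decreases along every solution.
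\end{proof}

\section{Examples}

\subsection{Targets satisfying the assumptions}

\begin{Proposition}\label{PropPF}
\begin{enumerate}
\item If $H_*(X;\mathbb Z)$ is finitely generated, then \textbf{(F)} holds.
\item A unitary representation satisfies \textbf{(P)} and \textbf{(F)} for every moment map.
\end{enumerate}
\end{Proposition}

\begin{proof}
A smooth torus action on an orientable manifold with finitely generated homology has finitely many orbit types \cite{Mann}. The fixed set of each subtorus then has finite dimensional rational cohomology \cite[Section III.10]{Bredon}, and hence finitely many components.

Every critical value of $|\mu|^2$ is attained at a point $x$ with $\mu(x)\in\ft$ and $L_x\mu(x)=0$. Thus $\mu(x)$ equals its projection to the isotropy algebra $\ft_x\subset\ft$. This projection of $\mu$ is constant on each component of the fixed set of $\exp\ft_x$. So there are finitely many critical values, which proves 1.

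In case 2, $\mu$ is the sum of a quadratic moment map $\mu_0$ and a constant. Invariant polynomials are bounded on the closure of $G^cQ$. Suppose that $x_n$ lies in this closure, that $|x_n|\to\infty$, and that $\mu(x_n)$ is bounded. Let $y$ be an accumulation point of $x_n/|x_n|$. Then $\mu_0(y)=0$, so $y$ has minimal norm in its $G^c$-orbit. But all homogeneous invariants of positive degree vanish at $y$, so the closure of this orbit contains $0$. This is a contradiction.
\end{proof}

\begin{Example}\label{ExNef}
Let $N$ be a nef line bundle over a compact Kähler manifold $(S,\omega_S)$. Let $X$ be the total space of $N^{-1}$, with $S^1$ acting on the fibres. Choose Hermitian norms with $dd^c\log|x|_j^2\ge-2^{-j}\omega_S$. If the numbers $\epsilon_j>0$ decrease fast enough, then
$$\omega:=2\omega_S+dd^c\sum_{j\ge1}\log(1+\epsilon_j|x|_j^2)$$
is a Kähler form. Its moment map $2\sum_j\epsilon_j|x|_j^2/(1+\epsilon_j|x|_j^2)$ is proper, and \textbf{(F)} holds.

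If $X$ satisfied \textbf{(C)}, then a large sublevel set of $f$ would be a pseudoconvex disc bundle. It would define a bounded semipositive metric on $N$. There are nef line bundles with no such metric \cite[Example 1.7]{DPS}.
\end{Example}

\subsection{Proof of Theorem \ref{ThmD}}\label{SecCounter}

\step{1}{The manifold.}

Let $X_0:=\C^3$ with coordinates $(z,\zeta)=(z_1,z_2,\zeta)$, and let $\Gamma_0:=\{z=0\}$. Let $X_n$ be the blow-up of $X_{n-1}$ at the point of $\Gamma_{n-1}$ where $\zeta=0$, and let $\Gamma_n$ be the proper transform of $\Gamma_{n-1}$. Near $\Gamma_n$ there are coordinates $(z',\zeta)$ with $z=\zeta^nz'$ and $\Gamma_n=\{z'=0\}$. The manifolds $X_n\setminus\Gamma_n$ form an increasing sequence, and we put
$$X:=\bigcup_n(X_n\setminus\Gamma_n).$$
The torus $(\C^*)^3$ acts on $X$. The image of the blow-down map $X\to\C^3$ contains no point $(0,0,\zeta)$ with $\zeta\ne0$.

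The maps $h_j:=[z_1:z_2:\zeta^j/\sqrt{j!}]$ extend holomorphically to $X$. Together with the blow-down map, $h_1,\dots,h_n$ embed $X_n$ in $\C^3\times(\C P^2)^n$. Define
$$\omega:=\tfrac14dd^c(|z|^2+|\zeta|^2)+\tfrac12\sum_{j\ge1}j^{-2}\,dd^c\log\big(|z|^2+|\zeta|^{2j}/j!\big),$$
where the terms of the sum are understood as pullbacks of the Fubini--Study form under $h_j$. On $X_n\setminus\Gamma_n$ the ideal $(z_1,z_2)$ is locally principal and contains $\zeta^n$. So $h_j$ converges locally uniformly to $[z_1:z_2:0]$, and the series defines a real analytic Kähler form. A moment map is given by
\begin{align*}
\mu_k&=\tfrac12|z_k|^2+\sum_j\frac{j^{-2}|z_k|^2}{|z|^2+|\zeta|^{2j}/j!}\qquad(k=1,2),\\
\mu_3&=\tfrac12|\zeta|^2+\sum_j\frac{j^{-1}|\zeta|^{2j}/j!}{|z|^2+|\zeta|^{2j}/j!}.
\end{align*}

This map is proper. Indeed, consider a sequence without accumulation points in $X$ along which $(z,\zeta)$ is bounded. For each $n$, its image in $X_n$ accumulates only on $\Gamma_n$. There $h_j=[0:0:1]$ for $j\le n$. So $\liminf\mu_3\ge\sum_{j\le n}1/j$ for every $n$.

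\step{2}{The solution.}

Use the moment map $\mu-(c_1,-1,1)$ with $c_1>2+2\pi/|\Sigma|$. Let $P$ correspond to the line bundles $\mathcal O(1),\mathcal O,\mathcal O$ over $\C P^1$. Let $u_0:=(f_1,1,1)$, where $f_1$ is a nonzero holomorphic section of $\mathcal O(1)$. This section has values in $X_0\setminus\Gamma_0\subset X$. Along the flow, the components $f_k$ of the blow-down of $u$ satisfy $\partial_tf_k=-\Phi_kf_k$. Hence
$$\frac{d}{dt}\int_\Sigma\log|f_k|=-\int_\Sigma\Phi_k .$$

Suppose that the solution converges as in Theorem \ref{ThmA}, and let $f_k^\infty$ be the components of the limit. Then $\Phi_\infty$ is a constant $\lambda\in\R^3$, and $\lambda_kf_k^\infty=0$. The energy bound controls $\mu(u)$ in $L^2$. So $\int\Phi_k\to|\Sigma|\lambda_k$, and $\int\log|f_k|$ is bounded above. It follows that $\lambda_k\ge0$ for all $k$.

The integral of the curvature has absolute value $2\pi$ for $k=1$ and vanishes for $k=2,3$. We draw three conclusions.
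\begin{itemize}
\item Since $\mu_2\ge0$, we have $\lambda_2\ge1$. So $f_2^\infty\equiv0$.
\item If $f_1^\infty\equiv0$, then $\mu_1(u_\infty)\le2$ and $\lambda_1<0$. So $f_1^\infty$ has exactly one zero $p$.
\item If $f_3^\infty\equiv0$, then $\mu_3(u_\infty)=0$ away from $p$ and $\lambda_3=-1$. So $f_3^\infty$ is a nonzero holomorphic section of a bundle of degree zero, and it vanishes nowhere.
\end{itemize}
Thus $u_\infty(p)$ lies over a point $(0,0,\zeta)$ with $\zeta\ne0$, which is impossible. So the solution does not converge. By Theorem \ref{ThmConv}, it is contained in no compact set. \qed

\end{document}
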